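# The strong-friction limit of the Langevin equation for every Lévy noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hintze and Pavlyukevich proved that a Langevin particle with strong linear friction converges to its driving Lévy process in the Skorokhod $M_1$ topology. We extend this to nonlinear friction and arbitrary Lévy noise, under a necessary and sufficient integral condition. Whenever the condition fails, we prove that the rescaled position converges to Brownian motion, and we determine the order of the normalisation. We also prove the $M_1$ conjecture of Kulik and Pavlyukevich.

## 1. Introduction and results

Let
$$Z_t=\mu t+\sigma B_t+\int_0^t\!\!\int_{|z|\le1}z\,\tilde N(ds,dz)+\int_0^t\!\!\int_{|z|>1}z\,N(ds,dz)$$
be a real Lévy process with Lévy measure $\nu$. We study
$$V_t=-\gamma\int_0^t b(V_s)\,ds+Z_t,\qquad X_t=\gamma\int_0^tV_s\,ds,\qquad \gamma\to\infty. \tag{1}$$
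If $Z$ is strictly $\alpha$-stable and $\gamma=\varepsilon^{-\alpha}$, then $X$ has the law of $(x^\varepsilon_{t/\varepsilon^\alpha})_{t\ge0}$, where $\ddot x^\varepsilon=-b(\dot x^\varepsilon)+\varepsilon\dot Z$ with zero initial data.

Write $\|f\|_T=\sup_{t\le T}|f_t|$, and let $\operatorname{osc}(f;I)$ be the oscillation of $f$ on $I$. The $M_1$ metric on $[0,T]$ is denoted by $d_T$. It satisfies $d_T(f,g)\le\|f-g\|_T$.

### Previous results

- Hintze and Pavlyukevich [4] proved that $AX\to Z$ in $M_1$ when $b(v)=Av$. Pavlyukevich and Riedle [7] treated linear equations in Hilbert spaces.
- For $b(v)=|v|^\beta\operatorname{sgn}v$ and symmetric $\alpha$-stable noise with $\alpha+2\beta>4$, Eon and Gradinaru [2] obtained a Brownian limit.
- For the same friction, Kulik and Pavlyukevich [6] treated symmetric pure-jump noise whose Blumenthal–Getoor index $\alpha$ satisfies $\alpha+2\beta<4$. They proved convergence of finite-dimensional distributions to a Lévy process. At the end of their Section 2 they conjectured convergence in $M_1$.
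- Zhao, Liu and Wang [10] recently treated stable noise and power friction using self-similarity. They obtained stable and Gaussian limits, including a logarithmic normalisation at $\alpha+2\beta=4$. Analogous regimes for kinetic equations appear in [1].

### New results

We assume that $b$ is continuous and nondecreasing with $b(0)=0$, that it is $C^1$ on a punctured neighbourhood of $0$, and that
$$b'(v)\sim A\beta|v|^{\beta-1}\quad(v\to0)\qquad\text{for some }A,\beta>0.$$
The deciding condition is
$$\int_{|z|\le1}|z|^{2(2-\beta)^+}\,\nu(dz)<\infty,\qquad\text{and }\sigma=0\text{ if }\beta>1. \tag{C}$$
It always holds for $\beta\le1$.

For $\beta<2$ define the response function
$$F(z)=\int_0^z \frac{w\,dw}{b(w)},$$
as in [6]. Near $0$ we have $|F(z)|\asymp|z|^{2-\beta}$. Put $\kappa=1/A$ if $\beta=1$, and $\kappa=0$ otherwise. Under (C) we can define the Lévy process
$$Y_t=\kappa\sigma B_t+\int_0^t\!\!\int_{|z|\le1}F(z)\,\tilde N(ds,dz)+\int_0^t\!\!\int_{|z|>1}F(z)\,N(ds,dz).$$
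When (C) fails, put
$$\Pi(r)=\frac{\sigma^2}{r^2}+\int\Big(1\wedge\frac{z^2}{r^2}\Big)\nu(dz)+\frac1r\Big|\mu-\int_{r<|z|\le1}z\,\nu(dz)\Big|,$$
$$\lambda=\inf\{r\in(0,1]:\Pi(r)\le\gamma r^{\beta-1}\}.$$

**Theorem 1.** Let $Z$ be any Lévy process.

**(a)** If (C) holds and $\beta<2$, there are constants $c_\gamma$ such that
$$(X_t-c_\gamma t)_{t\ge0}\to Y\quad\text{in probability in }D([0,\infty),M_1).$$

**(b)** If (C) fails, there are constants $c_\gamma$ and $s_\gamma\to\infty$ such that $((X_t-c_\gamma t)/s_\gamma)_{t\ge0}$ converges in law in $C[0,\infty)$ to a standard Brownian motion $W$. Moreover
$$s_\gamma^2\asymp\sigma^2\lambda^{2-2\beta}+\int_{|z|\le1}\Big(\int_0^{|z|}(y\vee\lambda)^{1-\beta}dy\Big)^2\nu(dz). \tag{2}$$

**(c)** If (C) holds, no choice of $c_\gamma$ and $s_\gamma\to\infty$ gives a Brownian limit.

In (a) and (b) one can take $c_\gamma=0$ when $b$ is odd and $Z$ is symmetric.

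For $b(v)=Av$ we have $AY_t=Z_t-\mu t$ and $AX_1=Z_1-V_1\to Z_1$. Hence $c_\gamma\to\mu/A$, and (a) reduces to the theorem of [4].

Theorem 1 needs no symmetry, no self-similarity and no exact power law, and it allows a Gaussian part. It replaces the index condition of [6] by the exact criterion. It names a limit in every case except $\beta\ge2$ with $Z$ a compound Poisson process plus drift. There the equation is solved jump by jump; see [6, Theorem 2.1] for power friction and zero drift.

**Examples.**

1. For strictly $\alpha$-stable noise with $\alpha<2$ and any skewness, (C) means $\alpha+2\beta<4$. Formula (2) gives $s_\gamma^2\asymp\log\gamma$ at equality, and $s_\gamma^2\asymp\gamma^{(\alpha+2\beta-4)/(\alpha+\beta-1)}$ above it. These regimes are known in the settings of [2, 6, 10], and we do not recompute the exact constants.
2. Let $1<\beta<2$, $\alpha=4-2\beta$, $\mu=\sigma=0$, and $\nu(dz)=|z|^{-1-\alpha}\log^{-\theta}(e/|z|)\,dz$ on $[-1,1]$. For $\theta>1$ the limit is a jump process. For $\theta=1$ it is Brownian, with $s_\gamma^2\asymp\log\log\gamma$. So the index alone cannot decide the limit.
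3. For quadratic drag and symmetric variance-gamma noise, the limit is Brownian with $s_\gamma^2\asymp\log^3\gamma$.

The setting of [6] also allows $\beta\le0$ and noise depending on $\gamma$. We prove their conjecture in that full setting.

**Theorem 2.** Let $b(v)=|v|^\beta\operatorname{sgn}v$ with any real $\beta<2$. Drive (1), with initial data $(x_0,v_0)$, by symmetric Lévy processes $Z^\gamma$ without Gaussian part, taken compound Poisson if $\beta<0$. Suppose their finite-dimensional distributions converge to those of a Lévy process $Z$ without Gaussian part. Suppose also that their Lévy measures satisfy, for some $0<q<4-2\beta$,
$$\sup_\gamma\sup_{r\le1}r^q\nu_\gamma(|z|>r)<\infty,\qquad \lim_{r\to0}\sup_\gamma\int_{|z|\le r}z^2\nu_\gamma(dz)=0.$$
Then $X\Rightarrow x_0+F(v_0)+Y$ in $D([t_0,T],M_1)$ for all $0<t_0<T$. If $v_0=0$, one may take $t_0=0$.

Convergence of the finite-dimensional distributions at positive times under these hypotheses is [6, Theorem 2.3].

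**First passage times.** Let $\tau_a(f)=\inf\{t:f_t>a\}$ for $a>0$. Convergence in $M_1$ implies convergence of running suprema at continuity times of the limit. So $\tau_a$ is continuous at paths with $\tau_{a-}=\tau_a<\infty$. In the symmetric case, (a) therefore gives $\tau_a(X)\to\tau_a(Y)$ in probability whenever $Y$ has this property almost surely, and (b) gives $\tau_{as_\gamma}(X)\Rightarrow\tau_a(W)$.

**Method.** We use the classical martingale approximation by a solution of the Poisson equation. We construct and estimate that solution by coupling two velocities through the same noise. This avoids any need for smoothness or an invariant measure.

## 2. Deterministic estimates

**Lemma 1.** Let $b$ be continuous and nondecreasing, with $vb(v)>0$ for $v\ne0$. For every càdlàg $x$ with $x_0=0$, the equation $V_t=v-\gamma\int_0^tb(V_s)\,ds+x_t$ has a unique solution. Let $V'$ be the solution with data $(v',x')$.

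1. If $x=x'$, then $V-V'$ is continuous and never changes sign, and $|V-V'|$ is nonincreasing.
2. $\|V-V'\|_t\le|v-v'|+2\|x-x'\|_t$. In particular, $\|V\|_t\le|v|+2\|x\|_t$.
3. If $v=0$, then for fixed $r,T>0$, uniformly in $t\le T$ as $\gamma\to\infty$,
$$|V_t|\le2\operatorname{osc}(x;[(t-r)^+,t])+o(1).$$

*Proof.* Put $e=x-x'$. The function $V-V'-e$ is absolutely continuous. On $[0,t]$ it is nonincreasing where it exceeds $\|e\|_t$, and nondecreasing where it is below $-\|e\|_t$. This gives parts 1 and 2, and uniqueness. Carathéodory's theorem applied to $V-x$ gives local existence, and part 2 excludes explosion.

For $t\le r$, part 3 follows from part 2. For $t>r$, use part 2 to compare $V$ on $[t-r,t]$ with the noiseless solution started at $V_{t-r}$. The starting point is bounded by $2\|x\|_T$. Solutions of $\dot y=-b(y)$ tend to $0$ uniformly over bounded initial values, and here they run for time $\gamma r$. ∎

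## 3. Large jumps and a martingale

Constants $c,C>0$ may change from line to line. They never depend on $\gamma$, and in Sections 3 and 4 they do not depend on $\delta$.

Fix $\delta_0<1$ such that $\frac12\le b'(v)/(A\beta|v|^{\beta-1})\le2$ for $0<|v|\le4\delta_0$. For $\delta\le\delta_0$ write $Z=Z^\delta+J$, where $J$ is the sum of the jumps larger than $\delta$ in absolute value. Let $t_1<t_2<\cdots$ be their times and $z_1,z_2,\dots$ their sizes. The two parts are independent, and $\|Z^\delta\|_T$ has all moments.

Let $b_\delta$ equal $b$ on $[-4\delta,4\delta]$ and continue it affinely with slopes $b'(\pm4\delta)$. Let $U^v$ solve
$$U^v_t=v-\gamma\int_0^tb_\delta(U_s^v)\,ds+Z^\delta_t, \tag{3}$$
and write $U=U^0$. The jumps of $Z^\delta$ are at most $\delta$ in size. Hence Lemma 1(3) shows that, for each $T$, almost surely
$$\|U\|_T\le3\delta\quad\text{for all large }\gamma. \tag{4}$$
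In that case $U$ also solves (3) on $[0,T]$ with $b$ in place of $b_\delta$.

If $\beta\le1$, then $b_\delta'\ge c$. If $\beta>1$, then $b_\delta'(v)\asymp(|v|\wedge\delta)^{\beta-1}$, and for $v>w$
$$b_\delta(v)-b_\delta(w)\asymp(v-w)\big((|v|\vee|w|)\wedge\delta\big)^{\beta-1}. \tag{5}$$
For the lower bound, note that $|x|\ge\frac12(|v|\vee|w|)$ on at least a quarter of $[w,v]$.

Put $p=\beta\vee1$. In all cases $D=|U^v-U^w|$ satisfies
$$\dot D\le-c\gamma D\,(D\wedge\delta)^{p-1}. \tag{6}$$
For $\beta<2$ this integrates to the pathwise bound
$$\gamma\int_0^\infty D_t\,dt\le G(D_0),\qquad G(z)=C\int_0^z(y\wedge\delta)^{1-p}dy. \tag{7}$$
Note that $G(z)\le Cz^{2-p}$ for $z\le3\delta$.

The effect of the large jumps on the position is $R_t=\gamma\int_0^t(V_s-U_s)\,ds$.

**Lemma 2.** Fix $\delta$ and $T$. The following hold almost surely.

1. Let $t_k<T$, let $y$ solve $\dot y=-b(y)$ with $y_0=z_k$, and let $K$ satisfy $|y_K|<\delta$. Then $(V-U)_{t_k+s/\gamma}\to y_s$ uniformly in $s\in[0,K]$. For large $\gamma$, on $[t_k+K/\gamma,t_{k+1})\cap[0,T]$, we have $|V-U|\le\delta$, and both processes follow the dynamics (3).
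2. If $\beta<2$, then $d_T(R,S)\to0$, where $S_t=\sum_{t_k\le t}F(z_k)$.

*Proof.* Take $\gamma$ large enough for (4). We prove part 1 by induction, together with the claim $(V-U)_{t_k-}\to0$. The claim is trivial for $k=1$.

Since $Z^\delta$ is continuous at $t_k$, Lemma 1(3) gives $U_{t_k}\to0$. Hence $V_{t_k}\to z_k$. In the time variable $s=\gamma(t-t_k)\in[0,K]$, both processes solve the equation of Lemma 1 with $\gamma=1$ and a driving path tending uniformly to $0$. By Lemma 1(2), they converge uniformly to $y$ and $0$ respectively.

From then until $t_{k+1}\wedge T$, Lemma 1(1) gives $|V-U|\le|y_K|+o(1)\le\delta$. Thus $|V|\le4\delta$, where $b=b_\delta$. Since $y_K\to0$ as $K\to\infty$, the claim also follows for $k+1$.

For part 2, note that $\int_0^Ky_s\,ds=F(z_k)-F(y_K)$. So for $t\in(t_k,t_{k+1}\wedge T]$, part 1 and (7) give
$$\limsup_{\gamma\to\infty}|R_t-R_{t_k}-F(z_k)|\le|F(y_K)|+G(|y_K|).$$
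Letting $K\to\infty$ shows that $R_t\to S_{t-}$ for all $t\le T$.

By Lemma 1(1), $R$ is monotone on each $[t_k,t_{k+1}\wedge T]$. For every small $r>0$, it therefore converges to $S$ uniformly outside the intervals $[t_k,t_k+r]$, and is monotone on each of them. Since $T$ is almost surely not a jump time, $d_T(R,S)\to0$. ∎

**Lemma 3.** Fix $\gamma$ and $\delta$. Suppose that
$$\gamma E\int_0^\infty|U_t^v-U_t^w|\,dt\le\omega(|v-w|)\quad\text{for all }v,w,$$
where $\omega$ is concave and increasing with $\omega(0+)=0$. Put $u(v)=\gamma E\int_0^\infty(U_t^v-U_t)\,dt$. Then $u$ is nondecreasing, $u(0)=0$, and $|u(v)-u(w)|\le\omega(|v-w|)$. There is a constant $m$ such that, for every $v$,
$$M^v_t=\gamma\int_0^tU^v_s\,ds-mt+u(U^v_t)-u(v)$$
is a martingale with all moments in the filtration $(\mathcal F_t)$ of $Z^\delta$. If $b$ is odd and $Z$ is symmetric, then $m=0$.

*Proof.* The properties of $u$ and the moment bounds follow from the hypothesis and Lemma 1. Put $e_t(v)=\gamma E\int_0^tU^v_s\,ds$ and $u_t(v)=e_t(v)-e_t(0)$. The Markov property gives
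$$e_{t+r}(0)-e_r(0)=e_t(v)+Eu_r(U^v_t)-u_{t+r}(v).$$
As $r\to\infty$, the right side tends to $e_t(v)+Eu(U_t^v)-u(v)$ by dominated convergence. This limit is locally bounded in $t$. The left side shows that it is independent of $v$ and additive in $t$. So it equals $mt$ for a constant $m$.

Thus $EM_t^v=0$ for all $v,t$, and the Markov property makes $M^v$ a martingale. In the symmetric case $u$ is odd and $U$ is symmetric in law, so $m=0$. ∎

With $M=M^0$ we obtain the basic decomposition
$$X_t-mt=M_t-u(U_t)+R_t. \tag{8}$$

We need two facts about quadratic variation. First, the compensation formula gives
$$E\sum_{s\le t}(\Delta M_s)^2=E\int_0^t\!\!\int_{|z|\le\delta}\big(u(U_s+z)-u(U_s)\big)^2\nu(dz)\,ds. \tag{9}$$
If $\sigma=0$, this equals $EM_t^2$, because all $(\mathcal F_t)$-martingales are then purely discontinuous [5, Theorem III.4.34].

Second, let $P$ and $P'$ be semimartingales that differ from $f(U)$ and $g(U)$ respectively by continuous processes of finite variation. Summing squared increments along partitions shows that
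$$|f(v)-f(w)|\le|g(v)-g(w)|\ \text{ for all }v,w\quad\Longrightarrow\quad[P]\le[P']. \tag{10}$$

## 4. Proof of Theorem 1(a) and (c)

Let $\beta<2$ and assume (C). By (7), Lemma 3 applies with $\omega=G$. We claim that
$$\lim_{\delta\to0}\ \sup_\gamma E\|M-\kappa\sigma B\|_T^2=0. \tag{11}$$

*Case $1<\beta<2$.* Here $\sigma=0$. By (9) and Doob's inequality,
$$E\|M\|_T^2\le CT\int_{|z|\le\delta}|z|^{4-2\beta}\nu(dz),$$
which tends to $0$ by (C).

*Case $\beta\le1$.* Put $\ell_\delta=\sup_{0<|v|\le4\delta}|1/b'(v)-\kappa|$. Then $\ell_\delta\to0$ and $|1-\kappa b_\delta'|\le\ell_\delta b_\delta'$. For $v>w$ let $D=U^v-U^w$ and $H=b_\delta(U^v)-b_\delta(U^w)$. Integrating the last inequality between $U^w$ and $U^v$ gives $|D-\kappa H|\le\ell_\delta H$.

Since $\dot D=-\gamma H$ and $D_t\to0$, we have $\gamma\int_0^\infty H\,dt=v-w$. Hence $v\mapsto u(v)-\kappa v$ is $\ell_\delta$-Lipschitz. By (10), the martingale $M-\kappa(Z^\delta-EZ^\delta)$ has quadratic variation at most $\ell_\delta^2[Z^\delta]$. Also, the martingale $Z^\delta-EZ^\delta-\sigma B$ has variance $T\int_{|z|\le\delta}z^2\nu(dz)$ at time $T$. Doob's inequality gives (11).

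Now put
$$f_\delta=\int_{\delta<|z|\le1}F\,d\nu,\qquad c_{\gamma,\delta}=m+f_\delta,\qquad g_t=\kappa\sigma B_t-f_\delta t.$$
By (8) and the definition of $Y$,
$$X_t-c_{\gamma,\delta}t=(R_t+g_t)+(M_t-\kappa\sigma B_t)-u(U_t),$$
$$Y_t=(S_t+g_t)+\int_0^t\!\!\int_{|z|\le\delta}F(z)\,\tilde N(ds,dz).$$
Adding a continuous function preserves $M_1$ convergence [9, Corollary 12.7.1]. So Lemma 2 gives $d_T(R+g,S+g)\to0$ almost surely. By (4), $\|u(U)\|_T\le C\delta^{2-p}$ for large $\gamma$. The last stochastic integral tends to $0$ uniformly on $[0,T]$ in $L^2$ as $\delta\to0$. Together with (11), this gives
$$\lim_{\delta\to0}\limsup_{\gamma\to\infty}E\big[1\wedge d_T\big((X_t-c_{\gamma,\delta}t)_t,\,Y\big)\big]=0.$$
Choose $\delta(\gamma)\to0$ so slowly that the expectation tends to $0$ for every integer $T$. Then $c_\gamma=c_{\gamma,\delta(\gamma)}$ proves (a). In the symmetric case $m=f_\delta=0$.

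For (c) with $\beta<2$, part (a) shows that $X_1$ is tight after centring. After division by $s_\gamma\to\infty$, every limit law is therefore degenerate, whatever the centring. For $\beta\ge2$, condition (C) says that $Z$ is compound Poisson plus drift. Then $X_1$ has an atom of mass at least $e^{-\nu(\mathbb R)}$ for every $\gamma$, which excludes a Gaussian limit. ∎

## 5. Proof of Theorem 1(b)

Assume (C) fails, and fix $\delta=\delta_0$. Then $\beta>1$, and either $\sigma>0$ or $\nu(\mathbb R)=\infty$. Hence $\Pi(r)\to\infty$ as $r\to0$. It follows that $\lambda>0$ for large $\gamma$, and $\lambda\to0$. Throughout this section $\gamma$ is large.

From its definition, $\Pi(r)\asymp\Pi(r')$ whenever $r\asymp r'$. Therefore
$$h:=\gamma^{-1}\lambda^{1-\beta}\asymp1/\Pi(\lambda)\to0.$$
We use Pruitt's inequalities [8, Section 3], which hold with an absolute constant:
$$P(\|Z\|_t\ge r)\le Ct\,\Pi(r),\qquad P(\|Z\|_t\le r)\le \frac{C}{t\,\Pi(r)}.$$
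A Gaussian part is covered by approximating it with symmetric small jumps of the same variance, which leaves $\Pi(r)$ unchanged.

Let $\tau=\inf\{t:|Z_t^\delta|>6\lambda\}$. On intervals of length $O(h)$ we have $Z=Z^\delta$ with probability tending to one. So we can fix a small $\eta\in(0,1)$ and a large $L$ such that
$$\mathcal E=\Big\{\|Z^\delta\|_{\eta h}\le\lambda,\quad\tau\le Lh,\quad\sup_{r\le\eta h}|Z^\delta_{\tau+r}-Z^\delta_\tau|\le\lambda\Big\}$$
has probability at least $1/2$ for all large $\gamma$.

Define
$$\Gamma(z)=\int_0^z\big((y\vee\lambda)\wedge\delta\big)^{1-\beta}dy,\qquad\Theta=\Gamma(\delta)\ge c.$$
The function $\Gamma$ is concave. It satisfies $\Gamma(z)\le\lambda^{1-\beta}z$ and $\Gamma(z)\le\Theta(1+z/\delta)$.

### Step 1. Upper bound on the response

We prove that $D=|U^v-U^w|$ satisfies
$$\Big\|\gamma\int_0^\infty D_t\,dt\Big\|_{L^2}\le C\,\Gamma(|v-w|). \tag{12}$$

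First we show that on $\mathcal E$, for every starting point $w$,
$$\gamma\int_0^{(L+1)h}(|U^w_t|\wedge\delta)^{\beta-1}dt\ge c. \tag{13}$$
If $|U^w|\ge\lambda$ throughout $[0,\eta h]$ or throughout $[\tau,\tau+\eta h]$, the left side is at least $\eta$.

Otherwise choose $s$ in the first interval and $t$ in the second with $|U^w_s|,|U^w_t|<\lambda$. Put $\rho=|Z^\delta_\tau|\ge6\lambda$. Equation (3) gives
$$\gamma\int_s^t|b_\delta(U^w_r)|\,dr\ge\rho-4\lambda\ge\rho/3.$$
By Lemma 1(2), $|U^w|\le\lambda+2(\rho+2\lambda)\le3\rho$ on $[s,t]$. By (5), $|b_\delta(U^w)|\le C\rho\,(|U^w|\wedge\delta)^{\beta-1}$ there. This proves (13).

By (5) and (13), there is a constant $\vartheta<1$ with $D_{(L+1)h}\le\vartheta D_0$ on $\mathcal E$, for all starting points.

Now split the integral in (12) at the first time $D\le\lambda$. By (6), the part before this time is at most $C\Gamma(D_0)$. Divide the remaining time into blocks of length $(L+1)h$. By the strong Markov property, the shifted copies of $\mathcal E$ on these blocks are independent, each with probability at least $1/2$. Since $D$ is nonincreasing, the remaining part has $L^2$ norm at most
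$$\gamma(L+1)h\,(D_0\wedge\lambda)\sum_{k\ge0}\Big(\frac{1+\vartheta^2}2\Big)^{k/2}\le C\lambda^{1-\beta}(D_0\wedge\lambda)\le C\Gamma(D_0).$$
This proves (12). Lemma 3 therefore applies with $\omega=C\Gamma$. We set
$$c_\gamma=m,\qquad s_\gamma^2=EM_1^2.$$

### Step 2. Lower bound on the response

There is a constant $C_1$ such that
$$P(|U_t|\le C_1\lambda)\ge1/4\qquad(h\le t\le1). \tag{14}$$
To see this, let $U'$ follow (3) from the value $0$ at time $t-\eta h$. With probability at least $1/2$ we have $|U'_t|\le2\lambda$. With probability tending to one, $\|U\|_1\le3\delta$. In that case $D=|U-U'|$ satisfies $\dot D\le-c\gamma D^\beta$ by (6). Hence $D_t\le C(\gamma h)^{-1/(\beta-1)}=C\lambda$, which proves (14).

Next we show that
$$|u(w+z)-u(w)|\ge c\,\Gamma(|z|)\qquad(|w|\le2C_1\lambda,\ |z|\le\delta). \tag{15}$$
Let $D=|U^{w+z}-U^w|$ and $I=\gamma\int_0^{\eta h}D_t\,dt$. On $\mathcal E$ we have $|U^w|\le C\lambda$ on $[0,\eta h]$. So (5) gives $\dot D\ge-C\gamma D(D\vee\lambda)^{\beta-1}$ there, and hence
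$$\Gamma(|z|)-\Gamma(D_{\eta h})\le CI.$$
Since $D$ is nonincreasing, we also have $I\ge\eta\lambda^{1-\beta}D_{\eta h}\ge\eta\,\Gamma(D_{\eta h})$. Thus $I\ge c\Gamma(|z|)$ on $\mathcal E$. The difference $U^{w+z}-U^w$ never changes sign, so taking expectations proves (15).

### Step 3. The size of $s_\gamma$

We show that
$$s_\gamma^2\asymp\sigma^2\lambda^{2-2\beta}+\int_{|z|\le\delta}\Gamma(|z|)^2\nu(dz),\qquad\Theta=o(s_\gamma). \tag{16}$$

*Case $\sigma=0$.* The first assertion follows from (9), (12), (14) and (15). If $\beta<2$, then $\Theta$ is bounded, while the integral tends to infinity by Fatou's lemma and the failure of (C). If $\beta\ge2$, then $\Theta\to\infty$ and $\Gamma(|z|)/\Theta\to1$ for each $z\ne0$. Since $\nu$ is infinite, Fatou's lemma again gives $s_\gamma/\Theta\to\infty$.

*Case $\sigma>0$.* The expression on the right of the first assertion is of order $\lambda^{2-2\beta}$. The function $u$ is $C\lambda^{1-\beta}$-Lipschitz, so (10) gives $s_\gamma^2\le C\lambda^{2-2\beta}$.

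For the lower bound, choose $\chi\in C^2$ with $0\le\chi'\le1$, with $\chi'=1$ on $[-C_1\lambda,C_1\lambda]$, and with $\chi'=0$ outside $[-2C_1\lambda,2C_1\lambda]$. By (15) and the monotonicity of $u$,
$$|u(v)-u(w)|\ge c\lambda^{1-\beta}|\chi(v)-\chi(w)|\quad\text{for all }v,w.$$
Then (10), Itô's formula and (14) give
$$s_\gamma^2\ge c\lambda^{2-2\beta}\sigma^2E\int_0^1\chi'(U_t)^2dt\ge c\lambda^{2-2\beta}.$$
Finally, $\lambda^{\beta-1}\Theta=\int_0^\delta(1\wedge(\lambda/y))^{\beta-1}dy\to0$.

This proves (16), and in particular $s_\gamma\to\infty$. The range $\delta<|z|\le1$ contributes only $O(\Theta^2)$ to the integral in (2). So (2) follows.

### Step 4. Convergence of the martingale

The martingale $M$ jumps only when $Z^\delta$ does. Hence $Q=\langle M\rangle$ is continuous. The jumps of $M/s_\gamma$ are bounded by $C\Theta/s_\gamma\to0$. By the martingale functional central limit theorem [3, Theorem 7.1.4], $M/s_\gamma\Rightarrow W$ provided that $Q_t/s_\gamma^2\to t$ in probability for every $t$. We now verify this.

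Put $\phi(r)=\|M_r\|_{L^2}$, which is nondecreasing in $r$. By (12) and Lemma 1(1),
$$\|M^v_r-M_r\|_{L^2}\le C\Gamma(|v|)\quad\text{for all }r,v.$$
Fix an integer $T\ge1$ and let $\xi=C\Gamma(2\|Z^\delta\|_T)$. Then $\|\xi\|_{L^4}=O(\Theta)=o(s_\gamma)$. The Markov property and Lemma 1(2) give
$$\Big|E[Q_{t'}-Q_t\mid\mathcal F_t]^{1/2}-\phi(t'-t)\Big|\le\xi\qquad(t\le t'\le T). \tag{17}$$

Fix $n$. For $k<nT$ put $\Delta_k=Q_{(k+1)/n}-Q_{k/n}$ and $\bar\Delta_k=E[\Delta_k\mid\mathcal F_{k/n}]$. Since $s_\gamma^2=\sum_{k<n}E\bar\Delta_k$, Minkowski's inequality and (17) give
$$|s_\gamma-\sqrt n\,\phi(1/n)|\le\sqrt n\,\|\xi\|_{L^2}=o(s_\gamma).$$
Using (17) again, $\bar\Delta_k/s_\gamma^2\to1/n$ in $L^1$.

For the fluctuations we use the classical energy inequality argument. Optional projection and (17) give
$$E\Delta_k^2=2E\int_{k/n}^{(k+1)/n}E[Q_{(k+1)/n}-Q_t\mid\mathcal F_t]\,dQ_t\le2E\big[(\phi(1/n)+\xi)^2\Delta_k\big].$$
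The left side is finite because $M$ has all moments. By Cauchy–Schwarz,
$$E\Delta_k^2\le4E(\phi(1/n)+\xi)^4=\big(4n^{-2}+o(1)\big)s_\gamma^4.$$
The variables $\Delta_k-\bar\Delta_k$ are orthogonal. So whenever $nt$ is an integer and $t\le T$,
$$\limsup_{\gamma\to\infty}E\big|Q_t/s_\gamma^2-t\big|\le2\sqrt{t/n}.$$
Letting $n\to\infty$ proves the claim for rational $t$. Monotonicity of $Q$ extends it to all $t$.

### Step 5. The remainder

By (4), $\|u(U)\|_T\le C\Theta$ for large $\gamma$. It remains to bound $R$.

Condition on $J$. For each $t_k<T$ choose $K_k$ as in Lemma 2; it depends only on $z_k$. At time $r_k=t_k+K_k/\gamma$, start two solutions of (3) from $V_{r_k}$ and $U_{r_k}$. If $|V_{r_k}-U_{r_k}|\le\delta$, let $I_k$ be $\gamma$ times the integral of their distance over $[r_k,\infty)$. Otherwise let $I_k=0$.

By (12) and the independence of $J$ and $Z^\delta$, we have $E[I_k\mid J]\le C\Theta$. By Lemma 2(1), almost surely for large $\gamma$,
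$$\|R\|_T\le O(1)+\sum_{t_k<T}I_k.$$
Since $\Theta=o(s_\gamma)$, it follows that $(\|R\|_T+\|u(U)\|_T)/s_\gamma\to0$ in probability. The decomposition (8) and Step 4 prove (b). ∎

## 6. Proof of Theorem 2

By [6, Theorem 2.3], only tightness remains to be proved. We adapt Lévy's reflection inequality.

The velocity dynamics is odd and preserves order. For $\beta\ge0$ this follows from the monotonicity of $b$, as in Lemma 1(1). For $\beta<0$, the solution is defined between jumps by the flow
$$v\mapsto\big(|v|^{1-\beta}-(1-\beta)\gamma t\big)_+^{1/(1-\beta)}\operatorname{sgn}v,$$
which is odd and nondecreasing.

Let $\hat X$ be the position process with zero initial data. Its law is symmetric. At a stopping time $\tau$, restart a second particle from rest with the same subsequent noise. Order preservation gives the following comparison.

> $(*)$ On $\{V_\tau\ge0\}$, every increment of $X$ after $\tau$ is at least the corresponding increment of a copy of $\hat X$ that is independent of the past up to $\tau$. On $\{V_\tau\le0\}$ the reverse inequality holds.

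Fix $I=[s,t]\subset[t_0,T]$ and $a>0$. Let $\tau=\inf\{r\ge s:X_r-X_s>a\}$. On $\{\tau<t\}$ we have $V_\tau\ge0$, since otherwise right-continuity would make $X$ decrease just after $\tau$. By $(*)$ and symmetry, $X_t\ge X_\tau$ with conditional probability at least $1/2$. Treating downward passages in the same way gives
$$P(\operatorname{osc}(X;I)>2a)\le2P(|X_t-X_s|\ge a). \tag{18}$$
The same bound holds for $\hat X$ on every interval.

Let $w(X;I)$ be the supremum, over $r_1<r_2<r_3$ in $I$, of the distance from $X_{r_2}$ to the segment joining $X_{r_1}$ and $X_{r_3}$. If $w(X;I)>2a$, then within $I$ the path rises by more than $2a$ and then falls by more than $2a$, or the reverse.

In the first case put $\tau=\inf\{r\ge s:X_r-\min_{[s,r]}X>2a\}$. Again $V_\tau\ge0$, and the fall occurs after $\tau$. By $(*)$, the independent copy of $\hat X$ must also fall by more than $2a$ within time $t-s$. The second case is symmetric. Hence
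$$P(w(X;I)>2a)\le2\,P(\operatorname{osc}(X;I)>2a)\,P(\operatorname{osc}(\hat X;[0,t-s])>2a).$$
Both $X_t-X_s$ and $\hat X_{t-s}$ converge in law to $Y_{t-s}$. So (18) gives
$$\limsup_{\gamma\to\infty}P(w(X;I)>2a)\le8\,P(|Y_{t-s}|\ge a)^2\le C_a(t-s)^2.$$

Every subinterval of $[t_0,T]$ of length at most $r$ lies in one of $O(1/r)$ fixed subintervals of length at most $2r$. Therefore
$$\limsup_{\gamma\to\infty}P\Big(\sup_{|I|\le r}w(X;I)>2a\Big)=O(r)\qquad(r\to0).$$
Inequality (18) also shows that the supremum norms are tight. It further shows that the oscillations on $[t_0,t_0+r]$ and $[T-r,T]$ vanish in probability as $\gamma\to\infty$ and then $r\to0$. These three properties are the $M_1$ tightness criterion [9, Theorem 12.12.3]. ∎
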